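\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Rem}{Rem}
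\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Ergodic realization of the density of states]{Rigidity and ergodic
realization of the density of states for discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the density of states of a discrete Schr\"odinger operator with a
stationary potential can always be obtained from an ergodic potential. The answer
is negative in every dimension. On $\Z$ we prove two stronger statements. First,
the Kac--Murdock--Szeg\H{o} theorem has a converse: an average of arcsine laws
with nearby centers comes only from a slowly varying potential. Second, the
densities of states that no ergodic potential produces are dense among all
densities of states.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the discrete Schr\"odinger operators
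\[
 (H_Vu)_n=\sum_{|m-n|=1}u_m+V_nu_n,\qquad u\in\ell^2(\Z^d).
\]
A \emph{stationary potential} is a uniformly bounded real random field $V$ whose
law is invariant under translations. It is \emph{ergodic} if every translation
invariant event has probability $0$ or $1$. Its \emph{density of states} is the
probability measure $\nu$ defined by
\[
 \int f\dd\nu=\E\,f(H_V)_{00}.
\]
Let $\calS_d$ and $\calE_d\subseteq\calS_d$ be the sets of densities of states of
stationary and of ergodic potentials on $\Z^d$, respectively.

The inverse problem for the density of states was solved by Kotani~\cite{Kot} for
Schr\"odinger operators on $\R$, and by Carmona and Kotani~\cite{CK} for Jacobi
matrices. The operators they construct are stationary but need not be ergodic.
This leaves the question whether ergodicity is an additional restriction. We
settle it for Schr\"odinger operators on the lattice, where it reads: is
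$\calE_d=\calS_d$?

\subsection{Informal summary of main results}

Let $d=1$ for now. The natural candidates for $\calS_1\setminus\calE_1$ come from
slowly varying potentials. If $v$ is continuous, the eigenvalues of the
$N\times N$ Schr\"odinger matrix with potential $v(n/N)$ are asymptotically
distributed according to
\begin{equation}\label{eq:KMS}
 \nu_0*\rho,\qquad
 {\rm d}\nu_0(x)=\frac{{\rm d}x}{\pi\sqrt{4-x^2}}\quad(|x|<2),
\end{equation}
where $\rho$ is the distribution of the values of $v$ on $[0,1]$. The same measure
is the density of states of a random constant with law $\rho$, which is ergodic
only if $\rho$ is a point mass.

Our first result (Theorem~\ref{thm:const}) says that, if $\rho$ is supported in an
interval of length $1/8$, no other stationary potential has the density of
states~\eqref{eq:KMS}. For finite matrices this means that the
limit~\eqref{eq:KMS} forces the potential to vary slowly
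(Corollary~\ref{cor:KMS}). Some restriction on $\rho$ is necessary
(Example~\ref{ex:wide}).

Our second result (Theorem~\ref{thm:per}) shows that the obstruction is present at
every coupling. For a dense set of periodic potentials $W$ of any given period,
and for all small $s>0$, the measures
\[
 \theta\nu_{W+s}+(1-\theta)\nu_{W-s},\qquad 0<\theta<1,
\]
lie outside $\calE_1$. Here $\nu_W$ is the density of states of $W$. Consequently
both $\calE_1$ and its complement are dense in $\calS_1$
(Corollary~\ref{cor:dense}).

Our third result (Theorem~\ref{thm:Zd}) is an explicit element of
$\calS_d\setminus\calE_d$ for every $d$.

In each proof we find a test function $f$ for which $\E f(H_V)_{00}$ behaves like
an energy. It vanishes on the phases being averaged, and any passage from one
phase to another has a positive cost. An ergodic potential containing two phases
would have to pass between them with positive frequency.

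\subsection{Relevant literature}

Formula~\eqref{eq:KMS} is due to Kac, Murdock and Szeg\H{o}~\cite{KMS}; Kuijlaars
and Van Assche~\cite{KVA} treat general varying recurrence coefficients. When
$\rho$ is a point mass, the converse is an elementary case of Simon's theorem on
the Ces\`aro--Nevai class~\cite{SimCN}.

The closest work on the inverse problem is~\cite{Kot,CK}. We know of no earlier
treatment of the lattice question, nor of a source that states it separately.
Avila and Damanik~\cite{AD} add an independent random constant to an ergodic
potential, and approximate the resulting convolved density of states by ergodic
ones. Our theorems show that such an approximation cannot in general be made
exact. Exact realizations at large coupling follow from P\"oschel's
theorem~\cite{Pos}; see Damanik and Fillman~\cite{DF}. Hur~\cite{Hur} and
VandenBoom~\cite{VB} found other ways in which Schr\"odinger operators are
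spectrally special among Jacobi matrices.

Several of our tools are borrowed. Expanding moments over closed walks and
freezing the coefficients is the method of~\cite{KMS}; see~\cite[Sec.~4.2]{KoS}
for a block version that covers locally periodic coefficients. We need this
expansion to second order in the increments of the potential. We also use Kotani
theory~\cite{SimK}, the magic formula of Damanik, Killip and Simon~\cite{DKS}, and
a test polynomial of the kind that occurs in sum rules~\cite{KiS}. Identifying
invariant measures as minimizers of an energy is the basic idea of ergodic
optimization~\cite{Jen}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls what we need about ergodic and periodic
operators. Averages of constant potentials are studied in
Section~\ref{sec:const}, and averages of periodic potentials in
Section~\ref{sec:per}. Section~\ref{sec:ex} contains the examples. Until then,
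$d=1$.

\section{Preliminaries}\label{sec:prelim}

The general references for this section are~\cite{CL,SimSz,Tes}.

\subsection{Notation}

We write
\begin{itemize}
\item $S$ for the shift on sequences, and $\nabla_p=S^p-1$;
\item $\one$ for the vector $(1,\dots,1)\in\R^p$, with coordinates indexed by
 $0,\dots,p-1$;
\item $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm;
\item $J_m$ and $I_m$ for the Bessel and modified Bessel functions;
\item $X\asymp Y$ if $X/Y$ stays between two positive constants.
\end{itemize}
Vectors in $\R^p$ or $\C^p$ are identified with $p$-periodic sequences. All
polynomials have real coefficients.

\subsection{Lyapunov exponent and reflectionless operators}

Put $L_\nu(E)=\int\log|E-x|\dd\nu(x)$. If $V$ is ergodic with density of states
$\nu$, then $\sigma(H_V)=\supp\nu$ almost surely. By the Thouless formula, $L_\nu$
is the Lyapunov exponent, so $L_\nu\ge0$.

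Let $v$ be a bounded real sequence with $\sigma(H_v)\subseteq[-B,B]$. The diagonal
Green function has the exponential representation
\[
 \big((H_v-z)^{-1}\big)_{nn}
 =\frac1{B-z}\exp\int_{-B}^B\frac{\xi_n(x)}{x-z}\dd x,\qquad 0\le\xi_n\le1.
\]
Comparing the expansions at infinity gives
\begin{equation}\label{eq:trace}
 v_n=\int_{-B}^B\Big(\frac12-\xi_n(x)\Big)\dd x.
\end{equation}
We call $v$ \emph{reflectionless} on a Borel set $A$ if $\xi_n=1/2$ almost
everywhere on $A$, for every $n$. Kotani's theorem~\cite{SimK} states that an
ergodic potential is almost surely reflectionless on $\{L_\nu=0\}$.

For compact $F\subset\R$, let $\calR(A,F)$ be the set of all $v$ that are
reflectionless on $A$ and satisfy $\sigma(H_v)\subseteq F$. This set is shift
invariant. It is compact in the product topology, because bounded pointwise
convergence of potentials implies strong convergence of resolvents, and hence
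weak$^*$ convergence of each $\xi_n$.

\subsection{Periodic potentials}

Let $W\in\R^p$. A uniformly chosen shift of $W$ is an ergodic potential, whose
density of states we denote by $\nu_W$. The discriminant $\Delta=\Delta_W$, that
is, the trace of the transfer matrix over one period, is a monic polynomial of
degree $p$ with simple real zeros. Put $R=\Delta^2-4$, with $\sqrt R\sim z^p$ at
infinity. The spectrum is $\Sigma=\Delta^{-1}([-2,2])$, its two extreme points are
simple zeros of $R$, and $L_{\nu_W}=0$ on $\Sigma$. Moreover,
\begin{equation}\label{eq:w}
 w_W(z):=p\int\log(z-x)\dd\nu_W(x)=\arccosh\frac{\Delta(z)}2 .
\end{equation}
We use only derivatives and differences of such functions, which are single-valued
near infinity. The magic formula~\cite{DKS} reads
\begin{equation}\label{eq:magic}
 \Delta(H_W)=S^p+S^{-p}.
\end{equation}
A Jacobi matrix with spectrum $\Sigma$ that is reflectionless on $\Sigma$ is
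$p$-periodic with discriminant $\Delta$; see~\cite[Chap.~8]{Tes}
and~\cite[Chaps.~5 and~7]{SimSz}. Hence
\begin{equation}\label{eq:iso}
 \calR(\Sigma,\Sigma)=\Iso(W):=\{W'\in\R^p\mid\Delta_{W'}=\Delta_W\}.
\end{equation}

We call $W$ \emph{regular} if the map $W'\mapsto\Delta_{W'}$, from $\R^p$ to the
monic polynomials of degree $p$, has invertible derivative at every point of
$\Iso(W)$. In that case $\Iso(W)$ is compact and discrete, hence finite, and all
its elements are regular.

\begin{lem}\label{lem:regular}
Regular potentials are dense in $\R^p$.
\end{lem}

\begin{proof}
Up to terms of lower total degree in $(z,W)$, the discriminant equals
$\prod_n(z-W_n)$. So the top degree part of the Jacobian determinant is, up to
sign, the Vandermonde determinant. Thus the map is a local diffeomorphism on a
dense open set. By Sard's theorem its critical values have measure zero, and the
claim follows.
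\end{proof}

\begin{lem}\label{lem:edge}
Let $G(z)=(z-H_W)^{-1}$, and let $z=\max\Sigma+\eta$ or $z=\min\Sigma-\eta$. As
$\eta\downarrow0$,
\[
 \sum_{n=0}^{p-1}\sum_{m\in\Z}G_{nm}(z)^2\,|n-m|^j\asymp\eta^{-(3+j)/2},
 \qquad j=0,1,2.
\]
\end{lem}

\begin{proof}
Let $z=\max\Sigma+\eta$, and define $\kappa>0$ by $2\cosh p\kappa=\Delta(z)$. Then
$\kappa\asymp\eta^{1/2}$. The Floquet solutions are
$\ee^{\pm\kappa n}\chi_\pm(n)$ with $\chi_\pm$ periodic. By the Perron--Frobenius
theorem the normalized vectors $\chi_\pm$ are positive, and they tend to the
positive periodic solution at $\max\Sigma$. Therefore
$G_{nm}\asymp G_{00}\,\ee^{-\kappa|n-m|}$, uniformly in $n$ and $m$. Since
$\sum_{n=0}^{p-1}G_{nn}=\Delta'/\sqrt R\asymp\eta^{-1/2}$, the sum is of order
$\eta^{-1}\kappa^{-1-j}$. The lower edge reduces to the upper one, because
multiplication by $(-1)^n$ conjugates $H_W$ to $-H_{-W}$.
\end{proof}

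\section{Rigidity for averages of constant potentials}\label{sec:const}

\begin{thm}\label{thm:const}
Let $\rho$ be a probability measure supported in an interval of length $1/8$. If a
stationary potential $V$ on $\Z$ has density of states $\nu_0*\rho$, then $V$ is
almost surely a constant sequence, and the constant has law $\rho$. In particular,
$\nu_0*\rho\in\calS_1\setminus\calE_1$ unless $\rho$ is a point mass.
\end{thm}

The Fourier transform of $\nu_0$ is $J_0(2t)$. Let $\tau=1.20241\ldots$ be its
first positive zero. Then the Fourier transform of every measure $\nu_0*\rho$
vanishes at $\tau$. We show that, for small potentials, this single number
measures the increments of $V$.

\subsection{An inequality at the first Bessel zero}

\begin{prop}\label{prop:cos}
Let $V$ be stationary with $|V_n|\le1/8$ and density of states $\nu$. Put
$D=\E(V_1-V_0)^2$. Then
\[
 \frac D{30}\le-\int\cos(\tau x)\dd\nu(x)\le\frac D6 .
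\]
\end{prop}

\begin{proof}
Put $\varepsilon=1/8$. The entry $(H_V^N)_{00}$ is a sum over closed walks with
$2j$ hops and $m=N-2j$ pauses. A walk that pauses at $x_1,\dots,x_m$ has weight
$V_{x_1}\cdots V_{x_m}$. There are $N!/(m!\,j!^2)$ such walks, and each has
diameter at most $j$. Write
\[
 \int\cos(\tau x)\dd\nu(x)=\E\cos(\tau H_V)_{00}=\sum_{m\text{ even}}T_m,
\]
where $T_m$ collects the terms of degree $m$ in $V$. We have $T_0=J_0(2\tau)=0$.

1) \emph{The terms with $m\ge4$.} Let $|y_i|\le\varepsilon$ for $1\le i\le m$, and
let $\bar y$ be the mean of the $y_i$. Apply Taylor's formula at
$(\bar y,\dots,\bar y)$ to $\prod_iy_i$ and to $m^{-1}\sum_iy_i^m$. The linear
terms vanish, so each of them differs from $\bar y^m$ by at most
$\frac{m-1}2\varepsilon^{m-2}\sum_i(y_i-\bar y)^2$. Hence
\[
 \Big|\prod_iy_i-\frac1m\sum_iy_i^m\Big|
 \le\varepsilon^{m-2}\sum_{i<l}(y_i-y_l)^2.
\]
Since $\E(V_x-V_y)^2\le(x-y)^2D$, stationarity gives, for a walk with $2j$ hops,
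\[
 \big|\E\,V_{x_1}\cdots V_{x_m}-\E\,V_0^m\big|
 \le\binom m2j^2\varepsilon^{m-2}D.
\]
If every expected weight is replaced by $\E V_0^m$, then $T_m$ becomes
$J_0(2\tau)(\ii\tau)^m\E V_0^m/m!$, which is zero. Therefore
\begin{align*}
 \sum_{m\ge4}|T_m|
 &\le D\sum_{j\ge0}\frac{j^2\tau^{2j}}{j!^2}
   \sum_{m=4,6,\dots}\binom m2\frac{\tau^m\varepsilon^{m-2}}{m!}\\
 &=\frac{\tau^4}2\,I_0(2\tau)\,(\cosh\tau\varepsilon-1)\,D\le0.037\,D.
\end{align*}
Here we used $\tau^4<2.091$, $I_0(2\tau)<3.061$ and $\cosh(\tau/8)-1<0.0114$.

2) \emph{The quadratic term.} Write $\E V_0V_n=\int\ee^{\ii kn}\dd\mu(k)$ with a
positive measure $\mu$ on $(-\pi,\pi]$. Then $D=\int(2-2\cos k)\dd\mu(k)$. By the
Dyson expansion and the cyclicity of the trace per site,
\[
 T_2=-\frac\tau2\Re\int_0^\tau
 \E\big(V\ee^{\ii sH_0}V\ee^{\ii(\tau-s)H_0}\big)_{00}\dd s.
\]
After Fourier transformation, the expectation equals
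\[
 \int\!\!\int_0^{2\pi}\ee^{2\ii s\cos(q+k)+2\ii(\tau-s)\cos q}\,
 \frac{{\rm d}q}{2\pi}\dd\mu(k)
 =\int J_0\big(2|\tau-s+s\ee^{\ii k}|\big)\dd\mu(k).
\]
Here $|\tau-s+s\ee^{\ii k}|^2=\tau^2-y$, where
$y=s(\tau-s)(2-2\cos k)\in[0,\tau^2]$. The function $u\mapsto J_0(2\sqrt u)$ has
second derivative $J_2(2\sqrt u)/u$, so it is convex on $[0,\tau^2]$. Comparing it
with its tangent at $\tau^2$ and with its chord, we get
\[
 \frac{J_1(2\tau)}\tau\,y\le J_0\big(2\sqrt{\tau^2-y}\big)\le\frac y{\tau^2}.
\]
As $\int_0^\tau s(\tau-s)\dd s=\tau^3/6$ and $J_1(2\tau)>0.519$, it follows that
\[
 0.075\,D\le\frac{\tau^3J_1(2\tau)}{12}\,D\le-T_2
 \le\frac{\tau^2}{12}\,D\le0.121\,D.
\]
Together with part 1), this proves the proposition.
\end{proof}

\subsection{Converse of the Kac--Murdock--Szeg\H{o} theorem}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
After adding a constant to $V$, we may assume that
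$\supp\rho\subseteq[-\delta,\delta]$ with $\delta=1/16$. Then $\nu=\nu_0*\rho$ is
supported in $[-2-\delta,2+\delta]$, and $L_\nu=0$ on $A=[-2+\delta,2-\delta]$.

Decompose the law of $V$ into ergodic components. Their densities of states
$\nu_\omega$ average to $\nu$, and $L_{\nu_\omega}\ge0$. So for almost every
component, $\nu_\omega$ is supported in $[-2-\delta,2+\delta]$ and
$L_{\nu_\omega}=0$ almost everywhere on $A$. By Kotani's theorem, the integrand
in~\eqref{eq:trace} vanishes outside a set of length $4\delta$. Thus
$|V_n|\le2\delta=1/8$ almost surely.

Since $\int\cos(\tau x)\dd\nu=J_0(2\tau)\int\cos(\tau x)\dd\rho=0$,
Proposition~\ref{prop:cos} gives $D=0$. Hence $V$ is a random constant. Its law
$\rho'$ satisfies $\nu_0*\rho'=\nu_0*\rho$, and taking Fourier transforms yields
$\rho'=\rho$.
\end{proof}

\begin{cor}\label{cor:KMS}
Let $v_{n,N}$, $1\le n\le N$, be uniformly bounded real numbers. Let $\nu^{(N)}$
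be the normalized eigenvalue counting measure of the $N\times N$ tridiagonal
matrix with diagonal entries $v_{n,N}$ and off-diagonal entries $1$. Let $\rho$ be
as in Theorem~\ref{thm:const}. Then $\nu^{(N)}\to\nu_0*\rho$ weakly if and only if
\[
 \frac1N\sum_{n=1}^N\delta_{v_{n,N}}\to\rho\ \text{ weakly}
 \quad\text{and}\quad
 \frac1N\sum_{n=1}^{N-1}(v_{n+1,N}-v_{n,N})^2\to0.
\]
\end{cor}

\begin{proof}
Extend $v_{\cdot,N}$ periodically, and let $\mathbb P_N$ be the law of a uniformly
chosen shift. These laws are stationary and form a precompact family. Each moment
of the density of states of $\mathbb P_N$ differs from that of $\nu^{(N)}$ by
$O(1/N)$. So $\nu^{(N)}\to\nu_0*\rho$ if and only if every limit point of
$(\mathbb P_N)$ has density of states $\nu_0*\rho$. The displayed conditions hold
if and only if every limit point is a random constant with law $\rho$. By
Theorem~\ref{thm:const} these statements are equivalent.
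\end{proof}

\section{Rigidity for averages of periodic potentials}\label{sec:per}

\begin{thm}\label{thm:per}
Let $W\in\R^p$ be regular. There is $s_0>0$ such that
\[
 \theta\nu_{W+s}+(1-\theta)\nu_{W-s}\in\calS_1\setminus\calE_1
 \qquad\text{for all }0<s<s_0\text{ and }0<\theta<1.
\]
\end{thm}

\begin{cor}\label{cor:dense}
Both $\calE_1$ and $\calS_1\setminus\calE_1$ are weakly dense in $\calS_1$. Every
nonempty open subset of $\calS_1$ contains two elements of $\calE_1$ whose
midpoint is not in $\calE_1$.
\end{cor}

Fix a regular $W$. We first show that an ergodic potential with the density of
states in question is uniformly close to a periodic one. We then build a
polynomial test function whose energy has the form of a double well with minima at
$W\pm s$, plus a positive gradient term.

\subsection{Reduction to small perturbations}

\begin{lem}\label{lem:local}
For every $\varepsilon>0$ there is $s>0$ with the following property. Suppose that
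$V$ is ergodic with density of states $\nu_W*\rho$, where
$\supp\rho\subseteq[-s,s]$. Then almost surely
$\sup_n|V_n-W'_n|\le\varepsilon$ for some $W'\in\Iso(W)$.
\end{lem}

\begin{proof}
We may assume that distinct elements of $\Iso(W)$ are more than $2\varepsilon$
apart in the supremum norm. Put $A_s=\{E\mid[E-s,E+s]\subseteq\Sigma\}$ and
$\calR_s=\calR(A_s,\Sigma+[-s,s])$. The Lyapunov exponent of $V$ vanishes on
$A_s$, so $V\in\calR_s$ almost surely.

As $s\downarrow0$, the compact sets $\calR_s$ decrease to $\Iso(W)$,
by~\eqref{eq:iso}. Hence for small $s$ each $v\in\calR_s$ is within $\varepsilon$
of an element of $\Iso(W)$ on $\{0,\dots,p\}$. By shift invariance, $v$ is within
$\varepsilon$ of some $W^{(n)}\in\Iso(W)$ on $\{n,\dots,n+p\}$, for every $n$.
Consecutive windows share a full period, so $W^{(n)}=W^{(n+1)}$.
\end{proof}

\subsection{Freezing the perturbation}

For a polynomial $f$ and a real sequence $U$, put
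\[
 \Phi_f(U)=\sum_{n=0}^{p-1}f(H_{W+U})_{nn}.
\]
This is a polynomial in finitely many $U_n$, and $\Phi_{f,m}$ denotes its
homogeneous part of degree $m$. Its restriction to $u\in\R^p$ is
$\Psi_f(u)=p\int f\dd\nu_{W+u}$. For $x\in\R$ we set
\[
 \psi_f(x)=\Psi_f(x\one),\qquad
 g_f(x)=\big(\partial_l\Psi_f(x\one)\big)_{l=1}^{p-1}.
\]

Call a random sequence $U$ \emph{$\varepsilon$-admissible} if its law is invariant
under $S^p$ and $|U_n|\le\varepsilon$ for all $n$. For such $U$ put
\[
 D=\sum_{n=0}^{p-1}\E(U_{n+1}-U_n)^2,\qquad Z=(U_l-U_0)_{l=1}^{p-1}.
\]
Then $\E(U_n-U_0)^2\le n^2D$ and $\E|Z|^2\le p^2D$. For any polynomial $\Phi$ in
finitely many $U_n$, define $\psi$ and $g$ as above, and let
\[
 \Rem(\Phi)=\E\,\Phi(U)-\E\big[\psi(U_0)+g(U_0)\cdot Z\big].
\]

\begin{lem}\label{lem:freeze}
Let $\Phi$ be homogeneous of degree $m$, and let $U$ be $\varepsilon$-admissible.
If $m\le1$, then $\Rem(\Phi)=0$. If $m\ge2$, then
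$|\Rem(\Phi)|\le C\varepsilon^{m-2}D$, where $C$ depends only on $\Phi$ and $p$.
\end{lem}

\begin{proof}
The case $m\le1$ follows from $\E U_{n+p}=\E U_n$. Let $m\ge2$, and let $c_n$ be
the value of $\partial\Phi/\partial U_n$ at the constant sequence $1$. Taylor's
formula at the constant sequence $U_0$ gives
\[
 \E\,\Phi(U)=\E\,\psi(U_0)+\sum_nc_n\,\E\,U_0^{m-1}(U_n-U_0)
 +O(\varepsilon^{m-2}D).
\]
If $n\equiv l\pmod p$ with $0\le l<p$, then
\[
 U_0^{m-1}(U_n-U_l)=\frac{U_n^m-U_l^m}m
 +O\Big(\varepsilon^{m-2}\big[(U_n-U_0)^2+(U_l-U_0)^2\big]\Big),
\]
and the first term on the right has mean zero. So $U_n$ may be replaced by $U_l$
in the sum. Finally, $x^{m-1}\sum_{n\equiv l}c_n$ is the $l$-th component of
$g(x)$ for $1\le l<p$.
\end{proof}

\subsection{The quadratic form and generating functions}

There is a real symmetric, banded, $p$-periodic matrix $h_f$ such that
\[
 \langle U,h_fU\rangle=\sum_{j\in\Z}\Phi_{f,2}(S^{jp}U)
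\]
for finitely supported $U$. This is the quadratic part of
$\Tr[f(H_{W+U})-f(H_W)]$. For $\phi\in\C^p$ and $|k|\le\pi/p$, define
\begin{align*}
 Q_f(k)[\phi]&=\sum_{n=0}^{p-1}\sum_{m\in\Z}h_f(n,m)\,
 \ee^{\ii k(m-n)}\,\overline{\phi_n}\,\phi_m,\\
 Q_\nabla(k)[\phi]&=\sum_{n=0}^{p-1}|\ee^{\ii k}\phi_{n+1}-\phi_n|^2 .
\end{align*}
The form $Q_f(0)$ is the quadratic part of $\Psi_f$. By Floquet decomposition, the
inequality $Q_f(k)\ge cQ_\nabla(k)$ for all $k$ means that
$\langle U,h_fU\rangle\ge c\|\nabla_1U\|^2$. Apply this to an admissible sequence
truncated to $N$ periods, take expectations, divide by $N$, and let $N\to\infty$.
We obtain
\begin{equation}\label{eq:transfer}
 Q_f(k)\ge cQ_\nabla(k)\ \text{ for all }k
 \quad\Longrightarrow\quad\E\,\Phi_{f,2}(U)\ge cD.
\end{equation}

Write $\phi=x\one+\zeta$ with $\zeta_0=0$. Suppose that $\one$ is in the kernel of
$Q_f(0)$. By symmetry and periodicity,
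$\sum_{n=0}^{p-1}\sum_mh_f(n,m)(m-n)=0$. Expanding in $k$, we find
\begin{equation}\label{eq:taylor}
\begin{split}
 Q_f(k)[\phi]={}&Q_f(0)[\zeta]+\gamma(f)k^2|x|^2
 +2\Re\big(\ii k\bar x\,\beta(f)\cdot\zeta\big)\\
 &+O(|k|)\big(|\zeta|^2+k^2|x|^2\big),
\end{split}
\end{equation}
where
\begin{align*}
 \gamma(f)&=-\frac12\sum_{n=0}^{p-1}\sum_{m\in\Z}h_f(n,m)(m-n)^2,\\
 \beta_l(f)&=\sum_{n=0}^{p-1}\sum_{m\equiv l}h_f(n,m)(m-n),\qquad1\le l<p.
\end{align*}

All these quantities are linear in $f$. To a linear functional $\Lambda$ on
polynomials with $\Lambda(1)=0$ we attach the generating function
$\widehat\Lambda(z)=-\sum_{j\ge1}\Lambda(x^j)z^{-j}/j$. In our cases the series
converges near infinity, and
\[
 \Lambda(f)=(f,\widehat\Lambda),\qquad\text{where}\quad
 (f,F):=-\frac1{2\pi\ii}\oint f'(z)F(z)\dd z
\]
and the integral is over a large circle. Functionals are linearly independent if
and only if their generating functions are. Also, every linear functional on a
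finite-dimensional space of real germs vanishing at infinity has the form
$(f,\cdot)$ for some polynomial $f$.

Put $w=w_W$ and $r_u=\Delta_{W+u}-\Delta$, a polynomial of degree less than $p$.
By~\eqref{eq:w}, the generating function of $f\mapsto\Psi_f(u)-\Psi_f(0)$ is
\begin{equation}\label{eq:expand}
 w_{W+u}-w=\frac{r_u}{\sqrt R}-\frac{r_u^2\,\Delta}{2R^{3/2}}
 +\sum_{j\ge3}\frac{r_u^j\,q_j(\Delta)}{R^{j-1/2}},
\end{equation}
with certain polynomials $q_j$. Let $\dot r_u$ be the part of $r_u$ that is linear
in $u$. By regularity, $u\mapsto\dot r_u$ is a bijection onto the polynomials of
degree less than $p$. Adding a constant $x$ to the potential replaces $z$ by
$z-x$; in particular, $\dot r_{\one}=-\Delta'$. Finally, the generating function of
$f\mapsto h_f(n,m)$ is $-\frac12G_{nm}(z)^2$.

Let $\calL$ be the span of the functionals $\beta_l$ and of all first and second
partial derivatives of $\Psi_f$ at $0$. The generating functions continue
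analytically to both real half-lines outside $\Sigma$. At distance
$\eta\downarrow0$ from either extreme point of $\Sigma$,
formula~\eqref{eq:expand} and Lemma~\ref{lem:edge} give the following sizes.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
 \text{functional}&\text{generating function}\\ \hline
 \rule{0pt}{12pt}\text{any element of }\calL&O(\eta^{-2})\\
 g_f''(0)&O(\eta^{-5/2})\\
 \gamma(f)&\text{positive, and }\asymp\eta^{-5/2}\\
 \psi_f'''(0)&-w''',\ \text{ with }|w'''|\asymp\eta^{-5/2}\\
 \psi_f^{(4)}(0)&w^{(4)},\ \text{ with }|w^{(4)}|\asymp\eta^{-7/2}
\end{array}
\end{equation}

\begin{lem}\label{lem:indep}
The $2p+2$ functionals given by $\psi_f^{(j)}(0)$, $0\le j\le3$, and by the
components of $g_f(0)$ and $g_f'(0)$ are linearly independent.
\end{lem}

\begin{proof}
Only $\psi_f(0)$ is nonzero on constants, so it cannot occur in a relation. A
nontrivial relation among the others gives
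\[
 \frac{r}{\sqrt R}+\Big(\frac{\tilde r}{\sqrt R}\Big)'+\lambda w'''=0,
\]
where $r$ and $\tilde r$ have degree less than $p$, and
$(r,\tilde r,\lambda)\neq0$. The first two terms are $O(\eta^{-3/2})$, so
$\lambda=0$. Then $(r+\tilde r')R=\tilde r\Delta\Delta'$. As $\Delta$ is coprime
to $R$, it divides $r+\tilde r'$, which must therefore vanish. Hence $\tilde r=0$
and $r=0$, a contradiction.
\end{proof}

\subsection{Construction of the test polynomial}

\begin{lem}\label{lem:four}
There are polynomials $f_1,\dots,f_4$ with the following properties.
\begin{enumerate}[(i)]
\item The gradient of $\Psi_{f_1}$ vanishes at $0$, its Hessian there is positive
 semidefinite with kernel $\R\one$, and $\psi_{f_1}'''(0)=0$.
\item $\calL$ annihilates $f_2$, $\psi_{f_2}'''(0)=0$, and $\gamma(f_2)=1$.
\item $\calL$ annihilates $f_3$, the quantities $\psi_{f_3}'''(0)$,
 $g_{f_3}''(0)$ and $\gamma(f_3)$ vanish, and $\psi_{f_3}^{(4)}(0)=24$.
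\item $\Psi_{f_4}(u)=\Psi_{f_4}(0)+O(|u|^5)$, and
 $Q_{f_4}(k)[\phi]\ge c\,|\ee^{\ii pk}-1|^8|\phi|^2$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)} Consider the germs
\[
 F=\frac r{\sqrt R}-\frac{q\,\Delta}{2R^{3/2}}+\lambda w''',\qquad
 \deg r<p,\quad\deg q\le2p-2,\quad\lambda\in\R.
\]
If $F=0$, then $\lambda=0$ by~\eqref{eq:table}. Then $\Delta$ divides $r$, so
$r=q=0$. Thus $F$ determines $q$. Let $y_1,\dots,y_{p-1}$ be the zeros of
$\Delta'$, which are real and simple. Choose $f_1$ so that
$(f_1,F)=\sum_iq(y_i)$ for all these germs. Then $\psi_{f_1}'''(0)=0$, and
by~\eqref{eq:expand}
\[
 \Psi_{f_1}(u)-\Psi_{f_1}(0)=\sum_i\dot r_u(y_i)^2+O(|u|^3).
\]
The sum vanishes exactly when $\dot r_u\in\R\Delta'$, that is, when $u\in\R\one$.

\smallskip
\textit{(ii)} We must show that $\gamma$ is not in the span of $\calL$ and
$\psi_f'''(0)$. Otherwise $\widehat\gamma=\lambda w'''+O(\eta^{-2})$ near both
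extreme points of $\Sigma$, with the same real $\lambda$. The function
$w'''(z)=2p\int(z-x)^{-3}\dd\nu_W(x)$ is positive to the right of $\Sigma$ and
negative to the left. So $\widehat\gamma\le C\eta^{-2}$ on one of the two sides,
contrary to~\eqref{eq:table}.

\smallskip
\textit{(iii)} By~\eqref{eq:table}, $\psi_f^{(4)}(0)$ is not in the span of the
other functionals listed there.

\smallskip
\textit{(iv)} Let $P$ be a polynomial whose derivative is the polynomial part of
$(y^2-4)^{7/2}$ at infinity. Then $P'$ is odd. Put $f_4=-P\circ\Delta$, so that
$f_4'=-R^{7/2}\Delta'+O(1/z)$. The $O(1/z)$ term does not contribute to $(f_4,F)$
when $F=O(1/z)$. The product of $R^{7/2}\Delta'$ with each of the first four terms
of~\eqref{eq:expand} is a polynomial, and so has zero integral. This proves the
first claim.

Let $U$ be finitely supported, and put $\Omega=S^p+S^{-p}$. By~\eqref{eq:magic},
\[
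 \Delta(H_{W+U})=\Omega+K(U)+K_2(U)+\dots+K_p(U),
\]
where $K=K_1$ and $K_j$ is homogeneous of degree $j$ in $U$. Since $\Delta$ has
degree $p$, the entries of $K_j$ vanish at distance $p$ or more from the diagonal.
Since $P'$ is odd, the entries of $P'(\Omega)$ vanish at distance less than $p$.
Hence $\Tr P'(\Omega)K_2=0$, and second order perturbation theory gives
\[
 \langle U,h_{f_4}U\rangle=-\frac1{4\pi\ii}\oint
 P'(y)\Tr\big[\big((y-\Omega)^{-1}K(U)\big)^2\big]\dd y .
\]
Put $a_j(n)=K(U)_{n,n+j}$ for $|j|<p$. In Fourier variables $\Omega$ is
multiplication by $2\cos pq$, so the last expression equals
\[
 -\frac12\iint P'[2\cos pq,\,2\cos p(q+k)]\,
 \Big|\sum_{|j|<p}\hat a_j(k)\ee^{\ii jq}\Big|^2\,
 \frac{{\rm d}q\dd k}{(2\pi)^2},
\]
where $P'[\cdot,\cdot]$ is the divided difference of $P'$. This divided difference
has period $\pi/p$ in $q$, again because $P'$ is odd. The cross terms carry factors
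$\ee^{\ii(j-j')q}$ with $0<|j-j'|<2p$, and therefore integrate to zero. For the
diagonal terms we use the elementary integral
\[
 \int_0^{2\pi}\frac{{\rm d}q/2\pi}{(y-2\cos q)(y-2\cos(q+t))}
 =\frac y{\sqrt{y^2-4}\,(y^2-2-2\cos t)}.
\]
It shows that the mean of the divided difference over $q$ is
\[
 \frac1{2\pi\ii}\oint\frac{y\,(y^2-4)^3}{y^2-2-2\cos pk}\dd y
 =-(2-2\cos pk)^3 .
\]
The map $U\mapsto a_j$ commutes with $S^p$. Consequently
\[
 \langle U,h_{f_4}U\rangle=\frac12\sum_{|j|<p}\|\nabla_p^3a_j\|^2
 =\frac12\,\|K(\nabla_p^3U)\|_{\rm HS}^2 .
\]
The linear part of the identity $[\Delta(H_{W+U}),H_{W+U}]=0$ is
$[\Omega,U]=[H_W,K(U)]$. It yields
\[
 2\|\nabla_pU\|^2=\|[\Omega,U]\|_{\rm HS}^2\le4\|H_W\|^2\|K(U)\|_{\rm HS}^2.
\]
Thus $\langle U,h_{f_4}U\rangle\ge c\|\nabla_p^4U\|^2$, which is the second claim.
\end{proof}

\begin{prop}\label{prop:well}
There are $\varepsilon,c>0$ and, for every sufficiently small $s>0$, a polynomial
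$f^{(s)}$ such that $\int f^{(s)}\dd\nu_{W\pm s}=0$ and
\[
 \E\,\Phi_{f^{(s)}}(U)\ge c\big(D+\E(U_0^2-s^2)^2\big)
\]
for every $\varepsilon$-admissible $U$.
\end{prop}

\begin{proof}
1) \emph{The limiting polynomial.} Let
\[
 f=f_1+Af_2+Bf_3+Mf_4+\text{const},
\]
where the constant makes $\psi_f(0)=0$. We choose $A,B,M>0$ in this order. By
Lemma~\ref{lem:four},
\begin{equation}\label{eq:jets}
 \psi_f(x)=ax^4+O(x^5),\qquad g_f(x)=bx^2+O(x^3),
\end{equation}
where $b\in\R^{p-1}$ and $a-B$ do not depend on $B$ or $M$.

The form $Q_{f_1}(0)$ is positive definite on $\{\zeta_0=0\}$. Adding $Af_2$
increases $\gamma$ by $A$, and changes neither $Q(0)$ nor $\beta$. Fix $A$ so large
that, for $f_1+Af_2$, the first line of the right-hand side of~\eqref{eq:taylor} is
at least $c_1(|\zeta|^2+k^2|x|^2)$, with $c_1>0$. Adding $Bf_3$ does not change
that line. Also, $Q_\nabla(k)[\phi]\le C(|\zeta|^2+k^2|x|^2)$. So there are
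$c_2>0$, independent of $B$, and $k_0(B)>0$ such that
\[
 Q_{f_1+Af_2+Bf_3}(k)\ge c_2Q_\nabla(k)\qquad\text{for }|k|\le k_0(B).
\]
Now fix $B$ so large that
\begin{equation}\label{eq:a}
 a\ge1+\frac{p^2|b|^2}{2c_2}.
\end{equation}
By Lemma~\ref{lem:four}\textit{(iv)}, we can then fix $M$ so that
$Q_f(k)\ge c_2Q_\nabla(k)$ for all $|k|\le\pi/p$. By~\eqref{eq:jets}, the functions
$\psi$ and $g$ attached to $\Phi_{f,2}$ vanish. Hence~\eqref{eq:transfer} gives
\begin{equation}\label{eq:rem2}
 \Rem(\Phi_{f,2})=\E\,\Phi_{f,2}(U)\ge c_2D.
\end{equation}

2) \emph{Separating the two minima.} Impose on a polynomial the conditions that
its function $\psi$ be divisible by $(x^2-s^2)^2$, and that each component of its
function $g$ be divisible by $x^2-s^2$. The coefficients of the remainders are
$2p+2$ linear functionals depending continuously on $s$. At $s=0$ they annihilate
$f$. By Lemma~\ref{lem:indep}, at $s=0$ they are also independent on the
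polynomials of degree at most $N$, for some $N\ge\deg f$. So for small $s$ there
are solutions $f^{(s)}$ of degree at most $N$ with $f^{(s)}\to f$ as $s\to0$. In
particular, $p\int f^{(s)}\dd\nu_{W\pm s}=\psi_{f^{(s)}}(\pm s)=0$.

3) \emph{The estimate.} Put $Y=U_0^2-s^2$. Below, $o(1)$ refers to
$\varepsilon,s\to0$ and is uniform in $U$. The quotients in part 2) depend
continuously on $s$, so~\eqref{eq:jets} gives
\[
 \psi_{f^{(s)}}(U_0)=(a+o(1))Y^2,\qquad g_{f^{(s)}}(U_0)=(b+o(1))Y.
\]
The polynomials $\Phi_{f^{(s)}}$ lie in a fixed finite-dimensional space and tend
to $\Phi_f$. By Lemma~\ref{lem:freeze},
$\Rem(\Phi_{f^{(s)}})=\Rem(\Phi_{f,2})+o(1)D$. Using~\eqref{eq:rem2}, the
Cauchy--Schwarz inequality and~\eqref{eq:a}, we conclude that
\begin{align*}
 \E\,\Phi_{f^{(s)}}(U)
 &\ge a\,\E Y^2-p|b|\sqrt{D\,\E Y^2}+c_2D-o(1)\big(D+\E Y^2\big)\\
 &\ge\E Y^2+\frac{c_2}2D-o(1)\big(D+\E Y^2\big).\qedhere
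\end{align*}
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The measure $\nu=\theta\nu_{W+s}+(1-\theta)\nu_{W-s}$ lies in $\calS_1$, because
mixtures of stationary laws are stationary. Choose $\varepsilon$ and $s_0$ so that
Proposition~\ref{prop:well} applies, for $s<s_0$, to each of the finitely many
$W'\in\Iso(W)$. Decrease $s_0$ so that Lemma~\ref{lem:local} applies with this
$\varepsilon$.

Suppose that $V$ is ergodic with density of states $\nu$. For some
$W'\in\Iso(W)$, the event $\mathcal A=\{\sup_n|V_n-W_n'|\le\varepsilon\}$ has
positive probability. It is invariant under $S^p$, so $U=V-W'$, conditioned on
$\mathcal A$, is $\varepsilon$-admissible. Let $f^{(s)}$ and $\Phi$ now refer to
$W'$. By the ergodic theorem, the spatial average of $f^{(s)}(H_V)_{nn}$ equals
$\int f^{(s)}\dd\nu$ almost surely. Since $\nu_{W'\pm s}=\nu_{W\pm s}$, we get
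\[
 \E\big[\Phi_{f^{(s)}}(U)\mid\mathcal A\big]=p\int f^{(s)}\dd\nu=0.
\]
By Proposition~\ref{prop:well}, $V=W'+s$ or $V=W'-s$ almost surely on
$\mathcal A$. There the spatial average of $V$ is $\int x\dd\nu_W\pm s$. But by
ergodicity this average is almost surely $\int x\dd\nu_W+(2\theta-1)s$. This
contradicts $0<\theta<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $V$ be stationary with density of states $\nu$. Concatenate $M$ independent
copies of $(V_1,\dots,V_N)$, and repeat the result periodically to obtain $W$. By
the law of large numbers, each moment of $\nu_W$ converges almost surely, as
$M\to\infty$, to a number within $O(1/N)$ of the corresponding moment of $\nu$. The
supports are uniformly bounded, so $\nu$ is a weak limit of measures $\nu_W$. By
Lemma~\ref{lem:regular} we may take the potentials $W$ regular. It remains to
apply Theorem~\ref{thm:per} with $\theta=1/2$ and small $s$.
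\end{proof}

\section{Examples}\label{sec:ex}

We begin with an explicit counterexample on $\Z^d$. Put $t=\sqrt{d/52}$. Let
$\nu'$ be the density of states of the constant potential $7t$. Let $\nu''$ be
that of the checkerboard potential
\[
 V_n=3t\pm(-1)^{n_1+\dots+n_d}\sqrt{80}\,t,
\]
with both signs equally likely. Both measures belong to $\calE_d$.

\begin{thm}\label{thm:Zd}
Let $d\ge1$ and $0<\theta<1$. No measure in $\calE_d$ has the same first four
moments as $\theta\nu'+(1-\theta)\nu''$. In particular, $\calE_d\ne\calS_d$.
\end{thm}

\begin{proof}
Let $\varphi(x)=x^4+202t^2x^2-4200t^3x+17101t^4$ and
\[
 e(x,y)=\frac{\varphi(x)+\varphi(y)}2-2d\,(x-y)^2.
\]
Put $m=(x+y)/2$ and $\sigma=(x-y)^2/4$. Since $2d=104t^2$, we have
\begin{align*}
 e(x,y)&=\sigma^2+(6m^2-214t^2)\sigma+\varphi(m)\\
 &=\Big(\sigma+\tfrac12(m-7t)(m+37t)\Big)^2+5\sigma(m-3t)^2
 +\tfrac34(m-3t)^2(m-7t)^2.
\end{align*}
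Thus $e\ge0$, with equality exactly when $(m,\sigma)$ is $(7t,0)$ or
$(3t,80t^2)$.

For a stationary $V$, the moments $\mu_j$ of the density of states satisfy
$\mu_1=\E V_0$, $\mu_2=2d+\E V_0^2$ and
\[
 \mu_4=(H_0^4)_{00}+\E V_0^4+12d\,\E V_0^2-\sum_{|n|=1}\E(V_n-V_0)^2.
\]
Hence $\sum_{|n|=1}\E\,e(V_0,V_n)$ is an affine function of $\mu_1,\mu_2,\mu_4$. It
vanishes for $\nu'$ and $\nu''$, and so for every $V$ with the moments of
$\theta\nu'+(1-\theta)\nu''$. For such $V$, almost surely every edge carries either
the values $7t,7t$ or the two values $(3\pm\sqrt{80})t$. These three numbers are
distinct and $\Z^d$ is connected, so $V$ is either the constant or a checkerboard.
The first moment shows that the invariant event $\{V\equiv7t\}$ has probability
$\theta$. Therefore $V$ is not ergodic.
\end{proof}

The last example shows that Theorem~\ref{thm:const} fails for widely spread
$\rho$. The argument follows~\cite{DF}.

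\begin{example}\label{ex:wide}
Let $\mathcal P$ be the uniform closure of the real sequences whose period is a
power of $2$. P\"oschel~\cite{Pos} constructs a sequence $\alpha\in\mathcal P$,
uniformly distributed in $[0,1]$, with
$\inf_n|\alpha_{n+k}-\alpha_n|\ge c/|k|$ for $k\ne0$. His Theorem~A provides a
constant $C$ with the following property. If $\lambda\in\mathcal P$ and
$\inf_n|\lambda_{n+k}-\lambda_n|\ge C/|k|$ for $k\neq0$, then for some
$v\in\mathcal P$ the operator $H_v$ has an orthonormal basis of eigenvectors with
eigenvalues $\lambda_n$. The $n$-th eigenvector decays exponentially away from the
site $n$, uniformly in $n$. The hull of $v$ with its Haar measure is then an
ergodic potential, and its density of states is the distribution of $(\lambda_n)$.

Let $\rho$ be uniform on an interval of length $\ell\ge C/c$, and let $F$ be the
distribution function of $\nu_0*\rho$. Since $F'\le1/\ell$, the continuous map
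$F^{-1}$ on $[0,1]$ expands distances by a factor of at least $\ell$. So we may
take $\lambda_n=F^{-1}(\alpha_n)$, and $\nu_0*\rho\in\calE_1$.
\end{example}

\begin{rem}
We have not optimized the length $1/8$ in Theorem~\ref{thm:const}, and we do not
know its best value. Nor do our results characterize either of the sets $\calS_d$
and $\calE_d$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} A.~Avila and D.~Damanik, Dense phenomena for ergodic Schr\"odinger
operators: I. Spectrum, integrated density of states, and Lyapunov exponent,
arXiv:2506.14259.

\bibitem{CK} R.~Carmona and S.~Kotani, Inverse spectral theory for random Jacobi
matrices, \emph{J. Stat. Phys.} 46 (1987), 1091--1114.

\bibitem{CL} R.~Carmona and J.~Lacroix, \emph{Spectral Theory of Random
Schr\"odinger Operators}, Birkh\"auser, 1990.

\bibitem{DF} D.~Damanik and J.~Fillman, Limit-periodic Schr\"odinger operators
with Lipschitz continuous IDS, arXiv:1801.01867.

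\bibitem{DKS} D.~Damanik, R.~Killip and B.~Simon, Perturbations of orthogonal
polynomials with periodic recursion coefficients, \emph{Ann. of Math.} 171 (2010),
1931--2010.

\bibitem{Hur} I.~Hur, The $m$-functions of discrete Schr\"odinger operators are
sparse compared to those for Jacobi operators, \emph{J. Differential Equations}
264 (2018).

\bibitem{Jen} O.~Jenkinson, Ergodic optimization, \emph{Discrete Contin. Dyn.
Syst.} 15 (2006), 197--224.

\bibitem{KMS} M.~Kac, W.~L.~Murdock and G.~Szeg\H{o}, On the eigenvalues of
certain Hermitian forms, \emph{J. Rational Mech. Anal.} 2 (1953), 767--800.

\bibitem{KiS} R.~Killip and B.~Simon, Sum rules for Jacobi matrices and their
applications to spectral theory, \emph{Ann. of Math.} 158 (2003), 253--321.

\bibitem{Kot} S.~Kotani, One-dimensional random Schr\"odinger operators and
Herglotz functions, in \emph{Probabilistic Methods in Mathematical Physics
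(Katata/Kyoto, 1985)}, Academic Press, 1987, 219--250.

\bibitem{KoS} R.~Kozhan and F.~\v{S}tampach, Ratio asymptotics and zero density
for orthogonal polynomials with varying Verblunsky coefficients, arXiv:2511.22507.

\bibitem{KVA} A.~B.~J.~Kuijlaars and W.~Van Assche, The asymptotic zero
distribution of orthogonal polynomials with varying recurrence coefficients,
\emph{J. Approx. Theory} 99 (1999), 167--197.

\bibitem{Pos} J.~P\"oschel, Examples of discrete Schr\"odinger operators with pure
point spectrum, \emph{Comm. Math. Phys.} 88 (1983), 447--463.

\bibitem{SimK} B.~Simon, Kotani theory for one dimensional stochastic Jacobi
matrices, \emph{Comm. Math. Phys.} 89 (1983), 227--234.

\bibitem{SimCN} B.~Simon, Regularity and the Ces\`aro--Nevai class,
\emph{J. Approx. Theory} 156 (2009), 142--153.

\bibitem{SimSz} B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants},
Princeton University Press, 2011.

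\bibitem{Tes} G.~Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, American Mathematical Society, 2000.

\bibitem{VB} T.~VandenBoom, Reflectionless discrete Schr\"odinger operators are
spectrally atypical, arXiv:1703.01997.

\end{thebibliography}

\end{document}
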